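# A short proof that $q$-ample line bundles need not be $q$-positive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ottem showed that the converse of the Andreotti–Grauert vanishing theorem fails on projective $n$-folds when $n/2-1<q<n-2$. We give an elementary proof that covers the optimal range $1\le q\le n-2$. The example is cut out by two explicit equations in a product of projective spaces. Its $q$-ampleness comes from Serre vanishing, and the failure of $q$-positivity comes from the second derivative test at a maximum.

## 1. Introduction

Let $L$ be a line bundle on a smooth complex projective variety $M$ of dimension $n$.

- $L$ is **$q$-ample** if, for every coherent sheaf $\mathcal F$, we have $H^i(M,\mathcal F\otimes L^m)=0$ for all $i>q$ and $m\gg0$.
- $L$ is **$q$-positive** if it has a smooth Hermitian metric whose curvature has at least $n-q$ positive eigenvalues at every point.

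Andreotti and Grauert [1] proved that $q$-positive implies $q$-ample. Demailly, Peternell and Schneider [2] asked whether the converse holds.

### Known results

The converse is classical for $q=0$. For $q=n-1$ it was proved by Matsumura [7] on surfaces and by Yang [10] in all dimensions.

Ottem [9, Theorem 10.3] proved that it fails whenever $n/2-1<q<n-2$. He also gave an example with $(n,q)=(4,1)$. His line bundle is the exceptional divisor of a blow-up of $\mathbb P^n$, and his proof has four ingredients:

1. smooth subvarieties with torsion in $H_1$, namely Godeaux–Serre varieties and a surface in $\mathbb P^4$ with fundamental group $\mathbb Z/2$;
2. Ogus's theorem on the cohomological dimension of their complements;
3. his criterion for ampleness of a subvariety, in terms of its normal bundle and that cohomological dimension;
4. an integral Lefschetz theorem, proved by Bott's Morse theory.

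A second route appeared in 2026. Du and Xie [4] disproved Griffiths' conjecture on ample vector bundles, and another counterexample is given in [8]. Adapting the method of Du and Xie, Liu and Wan [6, Theorem 1.2] found a surface in a fourfold with ample normal bundle whose complement is not $2$-convex. This implies the case $(n,q)=(3,1)$, by taking the normal bundle of the exceptional divisor in the blow-up of that surface. Their proof uses an integral estimate for convex Finsler norms, its persistence under deformation of the Dolbeault operator, a regularization theorem, and Walter's irreducibility theorem for prioritary sheaves.

### What is new

**Theorem.** *Let $1\le q\le n-2$. There is a smooth complex projective variety of dimension $n$ with a $q$-ample line bundle $L$ that is not $q$-positive. In fact, the curvature of every smooth Hermitian metric on $L$ has at least $q+1$ negative eigenvalues at some point.*

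This contains Ottem's theorem and his fourfold case. Together with the positive results above, it shows that for $0\le q<n$ the converse holds on all projective $n$-folds exactly when $q=0$ or $q=n-1$.

I have not found the full range stated elsewhere, but the main contribution is the explicit example and its short proof. The proof uses none of the ingredients listed above. It needs only Serre's theorems on ample line bundles, the Künneth formula, the cohomology of line bundles on projective spaces and $\mathbb P^1$-bundles, and the second derivative test.

### Sources of the ideas

The strategy of deforming a split rank-two bundle, while keeping a curvature obstruction, is due to Du and Xie [4] and is also used in [6]. The construction in [8], like ours, starts from $\mathcal O(b,0)\oplus\mathcal O(0,b)$ on $\mathbb P^1\times\mathbb P^1$. Our obstruction is a maximum of two partially plurisubharmonic weights, in the spirit of the $q$-convex functions with corners of Diederich and Fornæss [3]. Steps 2 and 3 in Section 3 are standard arguments (compare [9, Proposition 4.1 and Lemma 2.1]), and we give them in full.

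## 2. The example

On $\mathbb P^1\times\mathbb P^1\times\mathbb P^3$ take homogeneous coordinates
$$x=(x_0,x_1),\qquad y=(y_0,y_1),\qquad z=(u,v)=(u_0,u_1,v_0,v_1).$$
For $t\in\mathbb C$, let $X_t$ be the common zero set of
$$
\begin{aligned}
f_t(x;z)&=u_0x_0^3+u_1x_1^3+t\,(v_0x_0^2x_1+v_1x_0x_1^2),\\
g_t(y;z)&=v_0y_0^3+v_1y_1^3+t\,(u_0y_0^2y_1+u_1y_0y_1^2).
\end{aligned}
$$

For $t=0$, these two linear forms in $z$ are independent at every point $(x,y)$ of $S=\mathbb P^1\times\mathbb P^1$. By compactness the same holds for small $t$, and we consider only such $t$. The two equations then cut out $X_t$ transversally, and the projection $\pi:X_t\to S$ is a $\mathbb P^1$-bundle.

Put
$$M_t=X_t\times\mathbb P^{q-1}\times\mathbb P^{n-q-2},\qquad L=\mathcal O(8,8,-3,-1,1)|_{M_t}.$$
Thus $M_t$ is a smooth projective $n$-fold inside
$$P=\mathbb P^1\times\mathbb P^1\times\mathbb P^3\times\mathbb P^{q-1}\times\mathbb P^{n-q-2}.$$
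We write $w,w'$ for the homogeneous coordinates on the last two factors. For $(n,q)=(3,1)$ these factors are points.

The involution $(x,u)\leftrightarrow(y,v)$ preserves $M_t$ and $L$. The words "by symmetry" below refer to it.

The Theorem follows from Propositions 1 and 2, by taking $t$ small and nonzero.

## 3. The bundle is $q$-ample

**Proposition 1.** *For small $t\neq0$, the line bundle $L$ on $M_t$ is $q$-ample.*

*Proof.* **Step 1: $B=\mathcal O(-1,-1,3)$ is ample on $X_t$.**

Let $(x,y,z)$ represent a point of $X_t$. The binary cubic $\xi\mapsto f_t(\xi;z)$ is nonzero because $t\ne0$, and it vanishes at $\xi=x$. So it factors uniquely as
$$f_t(\xi;z)=(x_1\xi_0-x_0\xi_1)\,(s_0\xi_0^2+s_1\xi_0\xi_1+s_2\xi_1^2),\qquad (s_0,s_1,s_2)\neq0 .$$
Long division shows that the $s_j$ are regular where $x_0\neq0$ and where $x_1\ne0$. They are homogeneous of degree $-1$ in $x$ and degree $1$ in $z$. Hence they are sections of $\mathcal O(-1,0,1)$ on $X_t$ with no common zero.

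So $\mathcal O(-1,0,1)$ is globally generated, and by symmetry so is $\mathcal O(0,-1,1)$. Therefore
$$B^3=\mathcal O(1,1,1)\otimes\mathcal O(-1,0,1)^4\otimes\mathcal O(0,-1,1)^4$$
is the product of an ample bundle and a globally generated one. Thus $B$ is ample.

**Step 2: for each $r\ge0$,**
$$H^i\big(X_t,\mathcal O(8m-r,\,8m-r,\,-3m-r)\big)=0\qquad\text{for } i>1,\ m\gg0. \tag{1}$$

We have $X_t=\operatorname{Proj}\operatorname{Sym}E$, with tautological bundle $\mathcal O(0,0,1)$, where $E$ is the rank-two bundle on $S$ defined by
$$0\to\mathcal O(-3,0)\oplus\mathcal O(0,-3)\xrightarrow{(f_t,\,g_t)}\mathcal O^{\oplus4}\to E\to0 .$$
In particular $\det E=\mathcal O(3,3)$. For $k\geq0$, the standard formulas for a $\mathbb P^1$-bundle [5, Exercise III.8.4] are
$$\pi_*\mathcal O(0,0,k)=\operatorname{Sym}^kE,\qquad R^1\pi_*\mathcal O(0,0,-k-2)=(\operatorname{Sym}^kE)^*\otimes(\det E)^{-1},$$
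and the other direct images of these two line bundles vanish.

Since $E^*\cong E\otimes(\det E)^{-1}$ and the characteristic is zero, the second sheaf is $\operatorname{Sym}^kE\otimes(\det E)^{-k-1}$. Computing both sides on $S$, we get for every integer $a$
$$H^i\big(X_t,\mathcal O(a,a,-k-2)\big)\cong H^{i-1}\big(X_t,\mathcal O(a-3k-3,\,a-3k-3,\,k)\big).$$
Take $a=8m-r$ and $k=3m+r-2$. The group in (1) becomes
$$H^{i-1}\big(X_t,\;B^m\otimes\mathcal O(3-4r,\,3-4r,\,r-2)\big).$$
By Step 1 and Serre vanishing, this is zero for $i>1$ and $m\gg0$.

**Step 3: arbitrary coherent sheaves.**

Let $A=\mathcal O(1,1,1,1,1)|_{M_t}$. Then $A^{-r}\otimes L^m$ is the exterior product of the bundle in (1), of $\mathcal O_{\mathbb P^{q-1}}(-m-r)$, and of $\mathcal O_{\mathbb P^{n-q-2}}(m-r)$. For $m\gg0$, these three bundles have no cohomology above degree $1$, $q-1$ and $0$ respectively. By the Künneth formula,
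$$H^i(M_t,A^{-r}\otimes L^m)=0\qquad\text{for } i>q,\ m\gg0. \tag{2}$$

Since $A$ is ample, every coherent sheaf $\mathcal F$ fits into an exact sequence
$$0\to\mathcal G\to(A^{-r})^{\oplus N}\to\mathcal F\to0$$
with $r\ge0$ and $\mathcal G$ coherent. By (2), $H^i(\mathcal F\otimes L^m)$ injects into $H^{i+1}(\mathcal G\otimes L^m)$ for $i>q$ and $m\gg0$. All cohomology vanishes above degree $n$. So descending induction on $i$, for all coherent sheaves at once, proves the proposition. ∎

## 4. The bundle is not $q$-positive

We describe metrics in the usual way by weights. A *weight* of degree $(d_1,\dots,d_5)$ is a function $\varphi$ of the homogeneous coordinates that increases by $d_j\log|c|^2$ when the $j$-th group of coordinates is multiplied by $c\in\mathbb C^*$. Smooth Hermitian metrics on $\mathcal O(d_1,\dots,d_5)$ correspond to smooth real weights, by $\|s\|^2=|s|^2e^{-\varphi}$. The curvature is $i\partial\bar\partial\varphi$, computed in any affine chart, and we regard it as a Hermitian form.

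**Proposition 2.** *For all sufficiently small $t$, the curvature of every smooth Hermitian metric on $L$ has at least $q+1$ negative eigenvalues at some point of $M_t$.*

*Proof.* Define
$$
\psi_1=\tfrac{11}{4}\log\frac{|u|^2}{|x_0|^6+|x_1|^6}
+\Big(\tfrac14\log|x|^2+\tfrac14\log|z|^2+\log|w|^2\Big)
-\Big(8\log|y|^2+\log|w'|^2\Big),
$$
and let $\psi_2$ be obtained from $\psi_1$ by exchanging $(x,u)$ and $(y,v)$. Both are weights on $P$, independent of $t$. Their degree is $(-8,-8,3,1,-1)$, which is the degree of $L^{-1}$.

The weight $\psi_1$ is smooth where $u\neq0$ and tends to $-\infty$ along $u=0$. The same holds for $\psi_2$ with $v$ in place of $u$. Since $u$ and $v$ never vanish together, $\max(\psi_1,\psi_2)$ is finite and continuous, and
$$K=\{\psi_1\ge\psi_2\}\subset P$$
is a compact subset of $\{u\ne0\}$.

Call the fibres of the submersion $(y,w'):M_t\to\mathbb P^1\times\mathbb P^{n-q-2}$ *slices*. They have dimension $q+1$.

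**Step 1: for small $t$, the form $i\partial\bar\partial\psi_1$ is positive definite along the slices at every point of $K\cap M_t$.**

First let $t=0$, and consider the three terms of $\psi_1$.

- The equation $f_0=0$ says that $u=\lambda\cdot(x_1^3,-x_0^3)$, where $\lambda=u_0/x_1^3=-u_1/x_0^3$ is holomorphic. So the first term equals $\frac{11}4\log|\lambda|^2$, which is pluriharmonic where $u\neq0$.
- The second term gives a Kähler form on the product $\mathbb P^1\times\mathbb P^3\times\mathbb P^{q-1}$ with coordinates $(x,z,w)$. Each slice is a submanifold of this product.
- The third term depends only on $(y,w')$, so it contributes zero along a slice.

This proves the claim for $t=0$.

Suppose the claim fails along a sequence $t_j\to0$, and fix a Hermitian metric on $P$. Then there are unit vectors $\tau_j$, tangent to slices of $M_{t_j}$ at points of $K$, on which $i\partial\bar\partial\psi_1\le0$. By compactness, a subsequence converges to a unit vector $\tau$ at a point of $K$.

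Tangency to a slice is expressed by the equations $f_t=g_t=0$ at the point and $df_t=dg_t=dy=dw'=0$ on the vector, in affine charts. These equations pass to the limit. So $\tau$ is tangent to a slice of $M_0$, and $i\partial\bar\partial\psi_1\le0$ on $\tau$. This contradicts the case $t=0$.

**Step 2: the second derivative test.**

Fix $t$ as in Step 1, and let $\varphi$ be the weight of any smooth Hermitian metric on $L$. The degrees cancel, so
$$\varphi+\max(\psi_1,\psi_2)$$
is a continuous function on the compact manifold $M_t$. Let $p$ be a point where it attains its maximum. By symmetry we may assume that $p\in K$.

The function $\varphi+\psi_1$ is smooth near $p$. It is at most $\varphi+\max(\psi_1,\psi_2)$, with equality at $p$. So it also has a maximum at $p$, and therefore
$$i\partial\bar\partial\varphi\le-\,i\partial\bar\partial\psi_1\qquad\text{on }T_pM_t .$$
By Step 1, the right side is negative definite on the tangent space of the slice through $p$, which has dimension $q+1$. So the curvature has at least $q+1$ negative eigenvalues at $p$. ∎

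At such a point the curvature has at most $n-q-1$ positive eigenvalues, so $L$ is not $q$-positive. This completes the proof of the Theorem.

## 5. A remark on effective examples

Ottem's line bundles happen to be effective, although this is not part of his statement. Ours is not effective, but it yields effective examples for all $1\le q\le n-3$, which includes all of his cases.

Take the example $(M,L)$ of dimension $n-1$, with the very ample bundle $A$ of Section 3. For any line bundle $F$ on $M$, we claim that
$$H^i(M,F\otimes L^a\otimes A^b)=0\qquad\text{for } i>q,\quad a,b\ge0,\quad a+b\gg0. \tag{3}$$
Choose $N$ sections generating $A$. By $q$-ampleness, there is $a_0$ such that the vanishing holds for $a\ge a_0$ and $0\le b<N$. The exact Koszul complex
$$0\to A^{-N}\to\dots\to(A^{-1})^{\oplus N}\to\mathcal O\to0$$
extends it to all $b\geq0$, by induction on $b$. Serre vanishing handles the finitely many $a<a_0$. This proves (3).

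Now let $Y=\operatorname{Proj}\operatorname{Sym}(L\oplus A)$, which has dimension $n$. Every line bundle on $Y$ has the form $\mathcal O_Y(k)\otimes F$, with $F$ pulled back from $M$. For $k\ge0$ its cohomology is the sum of the groups in (3) with $a+b=k$. So the descending induction in Step 3 of Section 3 shows that $\mathcal O_Y(1)$ is $q$-ample. It is effective because $H^0(M,A)\ne0$. It restricts to $L$ on a section of $Y\to M$, so it is not $q$-positive, by Proposition 2.
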